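\documentclass[oneside,11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\arccosh}{arccosh}

\begin{document}

\title[Harmonic homeomorphisms of annuli]{Harmonic homeomorphisms between
annuli on Riemann surfaces of nonnegative curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ and $A'$ be circular annuli and let $\rho$ be a radial metric on
$A'$. Kalaj's $\rho$-Nitsche conjecture asserts that a $\rho$-harmonic
homeomorphism of $A$ onto $A'$ exists only if a radial one does. It holds
for the Euclidean metric and fails for the hyperbolic metric. We prove it,
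with uniqueness of the critical map, for every radial metric of nonnegative
curvature with convex circles, in two ranges: when $A$ is not too wide, and
when the boundary lengths of $A'$ have ratio at most $3/2$. For metrics on
a disk the first range contains every $A$ with ratio of radii at most
$e^{3/2}$. No such range exists in negative curvature. For Hamilton's cigar
we prove the conjecture for all annuli. The first result comes from a
comparison theorem which also gives sharp bounds on surfaces without
symmetry. The case of arbitrary annuli in a general metric of nonnegative
curvature is left open.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Radial metrics}
Put $A(\tau,\sigma)=\{w:\tau<|w|<\sigma\}$, where $0<\tau<\sigma<\infty$.
Let $\rho(|w|)|dw|$ be a radial metric on $A'=A(\tau,\sigma)$, smooth and
positive up to the boundary. With $\theta=\arg w$, $ds=\rho\,d|w|$ and
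$f=|w|\rho(|w|)$, it takes the form
\begin{equation}\label{metric}
ds^2+f(s)^2d\theta^2,\qquad a<s<b .
\end{equation}
The circle $s=\mathrm{const}$ has length $2\pi f$ and geodesic curvature
$f'/f$. The Gauss curvature is $K=-f''/f$. We assume throughout that the
circles are \emph{convex}, in the sense that
\[
f'>0\quad\text{on }[a,b).
\]
Such a metric is regular in the terminology of \cite{K}. If it is the
restriction of a smooth radial metric on a disk with $K\ge0$, then
$f'\le1$.

We shall also meet metrics without symmetry, of the form
\begin{equation}\label{general}
ds^2+F(s,\theta)^2d\theta^2,\qquad a<s<b,
\end{equation}
with $F$ smooth and positive. A geodesic annulus within the injectivity
radius of its center is of this form.

\subsection{Harmonic mappings between Riemann surfaces}
Harmonicity depends only on the conformal structure of the domain. We
therefore identify $A=A(r,1)$ with the cylinder
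\[
\{z=t+iy:\ 0<t<L,\ y\in\mathbb R/2\pi\mathbb Z\},\qquad L=\log(1/r),
\]
and call $L$ the modulus of $A$. The mean value over $y$ is denoted by
$\av{\cdot}$, and $\nabla^\perp\theta=(\theta_y,-\theta_t)$. This field is
divergence free.

A mapping $h=(s,\theta)$ into \eqref{metric} is $\rho$-harmonic if
\begin{equation}\label{el}
\Delta s=ff'\,|\nabla\theta|^2,\qquad \dv(f^2\nabla\theta)=0 .
\end{equation}
For the metric \eqref{general} the first equation becomes
$\Delta s=FF_s|\nabla\theta|^2$.

Let $h$ be a homeomorphism onto the target annulus. After composing it
with a conformal or anticonformal automorphism of $A$, we may assume that
\begin{equation}\label{norm}
s\to a\ \ (t\to0),\qquad s\to b\ \ (t\to L),\qquad \av{\theta_y}=1,
\end{equation}
the limits being uniform in $y$. No further boundary regularity is
assumed. If $s$ is subharmonic, as it is in all cases below, the maximum
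principle gives
\begin{equation}\label{linear}
a<s\le a+(b-a)t/L .
\end{equation}

\section{Radial $\rho$-harmonic mappings and the $\rho$-Nitsche
conjecture}

Define
\begin{equation}\label{defu}
p(s)=\sqrt{f(s)^2-f(a)^2},\qquad u(s)=\int_a^s\frac{d\xi}{p(\xi)},\qquad
U=u(b).
\end{equation}
We often regard $p$ as a function of $u\in[0,U]$, and a dot denotes
$d/du=p\,d/ds$. Thus
\begin{equation}\label{pdot}
\dot p=ff',\qquad \ddot p=(ff')'\,p .
\end{equation}

For $c\ge0$ the relations $t=\int_a^s(p^2+c)^{-1/2}$, $\theta=y$ define a
solution of \eqref{el}. The modulus of its domain decreases continuously
from $U$ to $0$ as $c$ increases. Hence a $\rho$-harmonic homeomorphism of
$A$ onto $A'$ exists whenever
\begin{equation}\label{nit}
L\le U=\int_\tau^\sigma
\frac{\rho(\xi)\,d\xi}{\sqrt{\xi^2\rho(\xi)^2-\tau^2\rho(\tau)^2}} .
\end{equation}
This is the \emph{$\rho$-Nitsche condition}. The map with $c=0$, namely
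$u=t$, $\theta=y$, is the \emph{critical Nitsche map}. Extending the work
of Astala, Iwaniec and Martin \cite{AIM}, Kalaj \cite{K} showed that
\eqref{nit} decides whether the energy has a minimizer among
homeomorphisms. He proposed that it also governs all harmonic
homeomorphisms.

\begin{conjecture}[\cite{K}]\label{conj}
If there is a $\rho$-harmonic homeomorphism of $A$ onto $A'$, then
\eqref{nit} holds.
\end{conjecture}

For $\rho=1$ this is Nitsche's conjecture \cite{N}. After the estimates of
Lyzzaik \cite{Ly} and Weitsman \cite{W}, it was proved by Iwaniec, Kovalev
and Onninen, first for $L\le3/2$ \cite{IKO1} and then in general
\cite{IKO2}. Its higher-dimensional version is due to Deng, Li, Liu and Ma
\cite{DLLM}. The density $|w|^{-2}$ was considered by Feng and Tang
\cite{FT}.

For curved metrics, non-sharp necessary conditions were obtained in
\cite{K2,K3}. Very recently Kalaj \cite{K4} showed that
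Conjecture~\ref{conj} fails for wide annuli in the hyperbolic plane, and
that it holds there when $b-a<d_0(a)$, for an explicit $d_0(a)<10^{-3}$.
Some hypothesis is thus needed. We shall see that the sign of the
curvature matters.

\section{Statement of the main results}

\begin{theorem}\label{main}
Let $\rho$ be a radial metric with convex circles and $K\ge0$. Assume one
of the following:
\begin{itemize}
\item[(i)] $f'(a)\log(1/r)\le 3/2$;
\item[(ii)] $f(b)\le\frac32 f(a)$;
\item[(iii)] $K\ge (f'/f)^2$, that is, $f^2$ is concave.
\end{itemize}
Then a $\rho$-harmonic homeomorphism of $A(r,1)$ onto $A'$ exists if and
only if \eqref{nit} holds. If $L=U$, it is the critical Nitsche map, up to
a conformal or anticonformal automorphism of $A(r,1)$.
\end{theorem}

For a metric on a disk, (i) holds whenever $r\ge e^{-3/2}$. So the theorem
of \cite{IKO1} extends, with the same constant, to all such metrics. Cases
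(ii) and (iii) put no restriction on $r$. No upper bound, monotonicity or
derivative bound is imposed on $K$. Remark~\ref{sign} shows that the
assumption $K\ge0$ cannot be dropped in (i), however small a constant
replaces $3/2$.

For Hamilton's cigar, one of the model metrics listed in \cite{K}, we
settle the conjecture completely.

\begin{theorem}\label{cigar}
Let $\rho(|w|)=(1+|w|^2)^{-1/2}$. A $\rho$-harmonic homeomorphism of
$A(r,1)$ onto $A(\tau,\sigma)$ exists if and only if
\begin{equation}\label{cigarbound}
\frac\sigma\tau\ \ge\ \cosh\frac{\log(1/r)}{\sqrt{1+\tau^2}} .
\end{equation}
\end{theorem}

Theorem~\ref{main} is deduced from a criterion that applies to curvature
of either sign and to targets without symmetry. For $0<u<U$ put
\begin{equation}\label{xPm}
x=U-u,\qquad P=p(u)^2\int_u^U\frac{dv}{p(v)^2},\qquad m=\frac{\dot p}{p}P .
\end{equation}
Since $p$ increases, $0<P<x$.

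\begin{theorem}\label{crit}
Suppose that
\begin{equation}\label{C}
\Big(1-\frac Px\Big)^2<m\qquad\text{for }0<u<U .
\end{equation}
Let $h$ be a harmonic homeomorphism of $A(r,1)$ onto an annulus with a
metric \eqref{general} satisfying $FF_s\ge ff'$. Then $L\le U$. If $L=U$,
then $FF_s=ff'$, and under the normalization \eqref{norm} we have $u=t$
and $\theta=y+\mathrm{const}$.
\end{theorem}

\begin{corollary}\label{comp}
Let $M$ be a Riemannian surface, let $o\in M$, and let $0<a<b$ with $b$ at
most the injectivity radius at $o$. Suppose there is a harmonic
homeomorphism of $A(r,1)$ onto $\{a<\operatorname{dist}(o,\cdot)<b\}$.

a) If $K_M\le1$, $b\le\pi/2$, and either $L\cos a\le\frac32$ or
$\sin b\le\frac32\sin a$, then
\[
L\le\int_a^b(\sin^2s-\sin^2a)^{-1/2}\,ds .
\]

b) If $K_M\le-1$ and $(b-a)\cosh 2b\le\frac9{16}\sinh2a$, then
\[
L\le\int_a^b(\sinh^2s-\sinh^2a)^{-1/2}\,ds .
\]
Both bounds are attained in constant curvature.
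\end{corollary}

The inequalities of \cite{K3} for such annuli were not sharp. Part b)
covers, for instance, all annuli with $a\ge1$ and $b-a\le1/4$.

\begin{remark}
We have not been able to prove Conjecture~\ref{conj} for all annuli and
all metrics with $K\ge0$ and convex circles. Condition \eqref{C} fails for
wide Euclidean annuli, so Theorem~\ref{crit} alone cannot give this. The
proof of Theorem~\ref{cigar} uses a different argument.
\end{remark}

\section{Proof of Theorem~\ref{crit}}

The proof combines the free Lagrangians of Iwaniec and Onninen \cite{IO}
with the classical Picone substitution. Assume \eqref{norm}. By hypothesis
\begin{equation}\label{sub}
\Delta s\ge ff'|\nabla\theta|^2=\dot p\,|\nabla\theta|^2 .
\end{equation}
We regard $u,x,P,m$ as functions on the cylinder, by composition with $s$.

\begin{lemma}[The main lemma]\label{mainlemma}
Let $\eta$ be a smooth function on the cylinder. Put
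\[
\omega=\frac\eta x,\qquad \mu=\nabla u-\nabla^\perp\theta,\qquad
V=\omega^2\big(P\nabla u+(x-P)\nabla^\perp\theta\big).
\]
Then $\dv V+|\nabla\eta|^2\ge Q$, where
\begin{equation}\label{Q}
Q=m\,|\omega\mu|^2-2(x-P)\,\omega\mu\cdot\nabla\omega+x^2|\nabla\omega|^2 .
\end{equation}
Under \eqref{C}, $Q$ is a positive definite form in
$(\omega\mu,\nabla\omega)$.
\end{lemma}

\begin{proof}
From \eqref{xPm} we get $\dot P=2m-1$. Since $P\nabla u=(P/p)\nabla s$,
inequality \eqref{sub} gives
\[
\dv(P\nabla u)=\frac Pp\Delta s+(\dot P-m)|\nabla u|^2
\ge m|\nabla\theta|^2+(m-1)|\nabla u|^2 .
\]
Also $\dv\big((x-P)\nabla^\perp\theta\big)=-2m\,\nabla u\cdot\nabla^\perp\theta$.
Therefore the field
\[
V_0=P\nabla u+(x-P)\nabla^\perp\theta=x\nabla u-(x-P)\mu
\]
satisfies $\dv V_0\ge m|\mu|^2-|\nabla u|^2$. It follows that
\[
\dv V\ge\omega^2\big(m|\mu|^2-|\nabla u|^2\big)
+2\omega\nabla\omega\cdot\big(x\nabla u-(x-P)\mu\big).
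\]
Adding $|\nabla\eta|^2=|x\nabla\omega-\omega\nabla u|^2$ gives the
inequality. The form \eqref{Q} is positive definite exactly when
$(x-P)^2<mx^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{crit}]
Fix $T\in(0,L)$ and take $\eta=T-t$. Let $Q_T$ be the corresponding
function \eqref{Q}, and let $j(t)$ be the mean of the $t$-component of
$V$. Then $j(T)=0$ and $j'+1\ge\av{Q_T}$. Hence
\begin{equation}\label{int}
\int_t^T\av{Q_T}\le T-t-j(t),\qquad 0<t<T .
\end{equation}

We claim that
\begin{equation}\label{claim}
\limsup_{t\to0}j(t)\ge T^2/U .
\end{equation}
Put $\Psi(u)=\int_0^uPx^{-2}\ge0$ and $\Gamma(u)=(x-P)x^{-2}$. Then
\[
\frac{j(t)}{(T-t)^2}=\frac d{dt}\av{\Psi(u)}+\av{\Gamma(u)\theta_y}.
\]
As $u\to0$ we have $p\sim f(a)f'(a)u$, so that $P=O(u)$ and
$\Gamma=1/U+O(u)$. By \eqref{defu} and \eqref{linear}, $u=O(\sqrt t)$.

The function $\av s$ is convex and has its infimum at $t=0$. So its
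derivative is nonnegative, and $\av s''$ is integrable near $0$. By
\eqref{sub}, $\av{\theta_y^2}$ is integrable near $0$ as well. Using
$\av{\theta_y}=1$ and the Cauchy--Schwarz inequality, we obtain
\[
\frac1\varepsilon\int_0^\varepsilon\frac{j(t)\,dt}{(T-t)^2}
\ge\frac1U-\frac C\varepsilon\int_0^\varepsilon\sqrt t\,\av{|\theta_y|}\,dt
\ge\frac1U-C\Big(\int_0^\varepsilon\av{\theta_y^2}\,dt\Big)^{1/2}.
\]
The last term tends to zero with $\varepsilon$, and \eqref{claim} follows.

By \eqref{int} and \eqref{claim}, $\int_0^T\av{Q_T}\le T-T^2/U$. Let
$T\to L$. Since $Q_T\ge0$, Fatou's lemma gives
\[
0\le\int_0^L\av{Q_L}\,dt\le L-\frac{L^2}U .
\]
Thus $L\le U$.

If $L=U$, then $Q_L=0$. So $\omega=(L-t)/(U-u)$ is constant and $\mu=0$.
Letting $t\to0$ gives $\omega=1$. Hence $u=t$, and then $\mu=0$ gives
$\theta=y+\mathrm{const}$. For this map
$\Delta s=\dot p=ff'|\nabla\theta|^2$, whence $FF_s=ff'$.
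\end{proof}

\section{Proof of Theorem~\ref{main} and Corollary~\ref{comp}}

It remains to verify \eqref{C}. We give two sufficient conditions.

\begin{lemma}\label{sturm}
Fix $u\in(0,U)$ and suppose that $\ddot p\le\gamma^2p$ on $[u,U]$, where
$\gamma\ge0$. Put $\zeta=\gamma x$ and $H=x\dot p(u)/p(u)>0$. Then the
inequality in \eqref{C} holds at $u$ in each of the cases
\[
\zeta\le\tfrac32,\quad H\ge\zeta;\qquad\qquad
\zeta\le\tfrac12,\quad H\ge\tfrac12\zeta .
\]
\end{lemma}

\begin{proof}
Let $k=H/x$. By comparison for linear equations,
\[
p(u+v)\le p(u)\Big(\cosh\gamma v+\frac k\gamma\sinh\gamma v\Big),
\qquad 0\le v\le x,
\]
with the usual meaning if $\gamma=0$. Integration yields
$P\ge(k+\gamma\coth\gamma x)^{-1}$. With $Y=\zeta\coth\zeta\ge1$ this
reads
\[
\frac Px\ge\frac1{H+Y},\qquad m=H\frac Px\ge\frac H{H+Y}.
\]
It therefore suffices to have $(H+Y-1)^2<H(H+Y)$, which is the same as
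\begin{equation}\label{HY}
(Y-1)^2<H(2-Y).
\end{equation}
This is clear if $\zeta=0$. The function $\coth\zeta-1/\zeta$ increases
and is less than $0.44$ at $\zeta=3/2$. So $Y-1\le0.44\,\zeta$ for
$\zeta\le3/2$. In the first case the left side of \eqref{HY} is at most
$0.3\,\zeta$ and the right side is at least $0.34\,\zeta$. In the second
case the corresponding bounds are $0.1\,\zeta$ and $0.39\,\zeta$.
\end{proof}

\begin{lemma}\label{ratio}
If $K\ge0$ and $f(b)\le\frac32f(a)$, then \eqref{C} holds.
\end{lemma}

\begin{proof}
Fix $u$, and let $p,f,f'$ denote the values at this point. Put
$p_1=p(U)$, $\kappa=p/p_1\in(0,1)$ and $d=P/x\in(0,1)$. On $[u,U]$ use
$\xi=p(v)$ as the variable. By \eqref{pdot} and the concavity of $f$,
\[
\frac{d\xi}{dv}\le f'\sqrt{f^2+\xi^2},\qquad\text{so}\qquad
dv\ge\frac1{ff'}\Big(1-\frac{\xi^2}{2f^2}\Big)d\xi .
\]
Since $p^2/\xi^2-\kappa^2\ge0$, we get
\begin{align*}
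m\Big(1-\frac{\kappa^2}d\Big)
&=\frac{ff'}p\int_u^U\Big(\frac{p^2}{\xi^2}-\kappa^2\Big)dv
\ge\frac1p\int_p^{p_1}\Big(\frac{p^2}{\xi^2}-\kappa^2\Big)
\Big(1-\frac{\xi^2}{2f^2}\Big)d\xi\\
&=(1-\kappa)^2\Big(1-\frac{\kappa(2+\kappa)p_1^2}{6f^2}\Big).
\end{align*}
The hypothesis gives $f^2=f(a)^2+p^2\ge(\frac45+\kappa^2)p_1^2$, and
$2+\kappa<3(\frac45+\kappa^2)$ for all $\kappa$. Hence
\[
m(1-\kappa^2/d)>(1-\kappa)^2(1-\kappa/2)>0 .
\]

Suppose that $m\le(1-d)^2$. Then the number
\[
E=(1-d)(1-\kappa^2/d)=1+\kappa^2-d-\kappa^2/d
\]
is positive and satisfies $(1-d)E>(1-\kappa)^2(1-\kappa/2)$. If
$d\ge\kappa/2$, this is impossible because $E\le(1-\kappa)^2$. If
$d<\kappa/2$, then $d+\kappa^2/d>\frac52\kappa$. In that case
$E<(1-2\kappa)(1-\kappa/2)\le(1-\kappa)^2(1-\kappa/2)$, which is again
impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Existence for $L\le U$ was recalled in Section~2. Let $h$ be a
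$\rho$-harmonic homeomorphism and suppose $L\ge U$. By Theorem~\ref{crit}
it is enough to verify \eqref{C}.

In case (i) we have $f'(a)U\le3/2$. Fix $u=u(s)$ and take $\gamma=f'(s)$.
Concavity of $f$ gives $(ff')'\le(f')^2\le\gamma^2$ on $[s,b]$. Moreover
$\zeta\le f'(a)U\le3/2$ and $H=\zeta f/p\ge\zeta$. So Lemma~\ref{sturm}
applies. Case (ii) is Lemma~\ref{ratio}. In case (iii), Lemma~\ref{sturm}
applies with $\gamma=0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{comp}]
Write the metric of $M$ in geodesic polar coordinates, as in
\eqref{general}. Take $f=\sin$ in a) and $f=\sinh$ in b). Sturm's
comparison theorem gives $F\ge f$ and $F_s/F\ge f'/f>0$ on $(a,b)$. Hence
$FF_s\ge ff'$; this observation is also used in \cite{K4}.

In a), if $L\ge U$, then \eqref{C} was verified in the preceding proof,
and Theorem~\ref{crit} applies.

In b) we have $0\le\ddot p\le\gamma^2p$ with $\gamma^2=\cosh2b$. Since
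$p^2\ge(s-a)\sinh2a$, we get $U^2\le4(b-a)/\sinh2a$. The hypothesis thus
gives $\gamma U\le3/2$. As $p$ is convex in $u$ and $p(0)=0$,
\[
H\ge\frac xu\ge\frac{\zeta}{3/2-\zeta}.
\]
The right side is at least $\zeta$ if $\zeta\ge1/2$, and at least
$\zeta/2$ in any case. Lemma~\ref{sturm} gives \eqref{C}, and
Theorem~\ref{crit} applies again. The critical Nitsche maps show that the
bounds are attained.
\end{proof}

\begin{remark}\label{sign}
We adapt an argument of \cite[Section~5]{K4}. Given $\varepsilon>0$,
choose a smooth $f$ on $[0,\infty)$ such that $f=\sinh$ on $[0,1]$,
$f''\ge f$, and
\[
\int_1^\infty\big(f^2-f(1)^2\big)^{-1/2}ds<\varepsilon .
\]
It suffices to make $f''$ very large just to the right of $1$. The
resulting surface is complete and simply connected, with $K\le-1$. By
G\'alvez and Rosenberg \cite[Theorem~5.1]{GR}, every such surface is the
image of $\mathbb C$ under a harmonic diffeomorphism. The modulus of the
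preimage of $\{1<s<b\}$ varies continuously from $0$ to $\infty$ with $b$.
For a suitable $b$ we obtain $U<L=\varepsilon$, while $f'(a)=\cosh1$.
Thus in negative curvature Conjecture~\ref{conj} has counterexamples with
$f'(a)L$ arbitrarily small.
\end{remark}

\section{Proof of Theorem~\ref{cigar}}

We now use both equations \eqref{el}. The next lemma holds for every
radial metric. It rests on the standard fact that $h_z$ is a holomorphic
section of the pulled-back tangent bundle \cite{SY}. The measure
$\theta_y\,dy$ enters as a Neumann datum; the pull-back of the angular
measure is also central, in a different way, in \cite{DLLM}.

\begin{lemma}\label{bdry}
Let $h$ be a $\rho$-harmonic diffeomorphism between the closed annuli,
normalized by \eqref{norm}. Let $\varphi$ solve
\[
\Delta\varphi=-f''(s)\,\nabla s\cdot\nabla^\perp\theta,\qquad
\varphi_t=-f'(a)\theta_y\ \text{ on }t=0,\qquad \varphi=0\ \text{ on }t=L .
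\]
Then
\begin{equation}\label{cosh}
f(b)\ge\av{f(a)\theta_y\cosh\varphi+s_t\sinh\varphi}\big|_{t=0}.
\end{equation}
\end{lemma}

\begin{proof}
The field $\nabla\varphi+f'(s)\nabla^\perp\theta$ is divergence free, and
its normal component vanishes on $t=0$. So there is a single-valued
function $\delta$, equal to $0$ on $t=0$, such that
\[
\varphi_t+f'\theta_y=-\delta_y,\qquad \varphi_y-f'\theta_t=\delta_t .
\]
For $\Lambda=\varphi-i\delta$ this says that
$\Lambda_{\bar z}=if'\theta_{\bar z}$. Put $G_\pm=s_z\pm if\theta_z$. The
equations \eqref{el} give
\[
(G_\pm)_{\bar z}\pm if'\theta_{\bar z}G_\pm=0 .
\]
Hence $e^{\Lambda}G_+$ and $e^{-\Lambda}G_-$ are holomorphic, and
\[
I=\operatorname{Re}\av{e^\Lambda G_+-e^{-\Lambda}G_-}
\]
does not depend on $t$.

On both boundary circles $s_y=0$ and $\theta_y>0$. There
\[
2G_+=s_t+f\theta_y+if\theta_t,\qquad
2\overline{G_-}=s_t-f\theta_y+if\theta_t .
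\]
On $t=0$, where $\delta=0$, we find that $I$ equals the right side of
\eqref{cosh}. On $t=L$, where $\varphi=0$, we find
$I=f(b)\av{\theta_y\cos\delta}\le f(b)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{cigar}]
For the cigar, $|w|=\sinh s$ and $f=\tanh s$. So $f'=1-f^2$ and
$f''=-2ff'$. A direct integration gives
\[
U=\cosh a\,\arccosh\frac{\sinh b}{\sinh a},
\]
and therefore \eqref{cigarbound} is the condition $L\le U$. Only its
necessity has to be proved.

\emph{Step 1: reduction to the smooth case.} By Heinz's theorem \cite{He}
(see also \cite{Ma}), a harmonic homeomorphism between smooth surfaces has
nonvanishing Jacobian. For $a<a'<b'<b$ the set $\{a'\le s\le b'\}$ is
therefore a closed annulus with smooth boundary. Its conformal
uniformization is smooth up to the boundary, and its modulus tends to $L$
as $a'\to a$, $b'\to b$. Since $U$ is continuous in $(a,b)$, we may assume
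that $h$ is as in Lemma~\ref{bdry}. By \eqref{linear}, and because
$b-a=\int_0^Up\,du$,
\begin{equation}\label{st}
0\le s_t\le\frac{b-a}L\le p(b)\frac UL\qquad\text{on }t=0 .
\end{equation}
Suppose, for a contradiction, that $L>U$.

\emph{Step 2: the constants.} Put
\[
\lambda=f'(a)\le1,\qquad W=\arccosh\frac{f(b)}{f(a)},\qquad
g(s)=\int_a^sp(\xi)\,d\xi .
\]
The $u$-derivative of $\arccosh(f/f(a))$ is $f'=\lambda-p^2$. Hence
\begin{equation}\label{W}
W=\int_0^U(\lambda-p^2)\,du=\lambda U-g(b).
\end{equation}
The integrand is positive. Also $p\le\lambda u$, because
$\dot p=ff'\le\lambda$. Integrating only up to $\min(1,U)$, we obtain
\begin{equation}\label{Wlow}
W\ge\tfrac23\lambda\min(1,U)\ge\tfrac23\lambda\tanh U .
\end{equation}

\emph{Step 3: an auxiliary harmonic function.} Let $\eta$ be harmonic,
with $\eta_t=-\theta_y$ on $t=0$ and $\eta=0$ on $t=L$. By the maximum
principle and Hopf's lemma, $\eta\ge0$. Write
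$\theta_y(0,y)=\sum c_ke^{iky}$, so that $c_0=1$ and $|c_k|\le1$. Then
$\eta(0,y)=L-\psi(y)$, where
\[
\psi=-\sum_{k\ne0}\frac{\tanh kL}{k}\,c_ke^{iky}.
\]
Since $\tanh(kL)/k\le\tanh L$, on $t=0$ we have
\begin{equation}\label{D}
-\av{\psi\theta_y}=D:=\sum_{k\ne0}\frac{\tanh kL}k|c_k|^2,\qquad
\av{\psi^2}\le D\tanh L .
\end{equation}

We also have $\psi\le2$. For $L\le2$ this follows from $\eta\ge0$. For
$L\ge2$, note that $\sum_{k\ne0}c_ke^{iky}/|k|$ is the convolution of the
probability density $\theta_y$ with $-2\log|1-e^{iy}|\ge-2\log2$.
Therefore
\[
\psi\le2\log2+\sum_{k\neq0}\frac{1-\tanh|k|L}{|k|}
\le2\log2+\frac4{e^4-1}<2 .
\]

\emph{Step 4: a lower bound for $\varphi$.} In the open cylinder,
\[
\Delta g(s)=ff'\Big(\frac{|\nabla s|^2}p+p\,|\nabla\theta|^2\Big)
\ge2ff'\,\nabla s\cdot\nabla^\perp\theta=\Delta\varphi .
\]
The last equality is where the form of the cigar metric is essential. So
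\[
Z=\varphi-\lambda\eta+g(b)-g(s)
\]
is superharmonic, and it is $C^1$ up to the boundary. We have $Z=0$ on
$t=L$, and $Z_t=0$ on $t=0$ since $g'(a)=0$. By the maximum principle and
Hopf's lemma, $Z\ge0$. In view of \eqref{W},
\begin{equation}\label{phi}
\varphi\ge W+\lambda(L-U)-\lambda\psi\qquad\text{on }t=0 .
\end{equation}

\emph{Step 5: conclusion.} All functions are now taken on $t=0$. By
convexity,
\[
f(a)\cosh\varphi\ge f(b)+p(b)(\varphi-W).
\]
Together with \eqref{phi} and \eqref{D}, this gives
\[
\av{f(a)\theta_y\cosh\varphi}\ge f(b)+p(b)\lambda(L-U+D).
\]
Let $\varphi^-=\max(-\varphi,0)$. From \eqref{phi} and $\psi\le2$,
\[
\varphi^-\le\max(\lambda\psi-W,0)
\le\min\Big(2,\frac{\lambda^2\psi^2}{4W}\Big).
\]
Since $\sinh v\le2v$ on $[0,2]$, we get
$\sinh\varphi^-\le\lambda^2\psi^2/(2W)$. Hence \eqref{cosh}, \eqref{st}
and \eqref{D} yield
\[
\lambda(L-U+D)\le\frac UL\av{\sinh\varphi^-}
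\le\frac{\lambda^2D}{2W}\,\frac{U\tanh L}L .
\]
As $L>U$, we have $U\tanh L\le L\tanh U$. By \eqref{Wlow} the right side
is then at most $\frac34\lambda D$. This contradicts $L>U$.
\end{proof}

\section{Appendix}

We record what the results give for some standard metrics.

\subsection{Hyperbolic metrics}
a) For the hyperbolic plane, $f=\sinh s$. By Corollary~\ref{comp},
Conjecture~\ref{conj} holds when $(b-a)\cosh2b\le\frac9{16}\sinh2a$.

b) On one side of the closed geodesic of a hyperbolic annulus,
$f=c\cosh s$ with $s>0$. The function $p$ is $c$ times that of a), and
\eqref{C} is unchanged when $p$ is multiplied by a constant. So the same
condition suffices.

c) For the punctured disk, $f=e^s$. With $d=b-a$ we have
$U=e^{-a}\arccos e^{-d}$ and $0\le\ddot p\le2e^{2b}p$. The proof of
Corollary~\ref{comp}\,b) applies when
$\sqrt2\,e^d\arccos e^{-d}\le3/2$. In particular the conjecture holds for
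$b-a\le0.3$, wherever the annulus lies.

\subsection{Metrics of positive curvature}
d) On a smooth convex surface of revolution with a pole, such as a
paraboloid or half of a spheroid, $f'\le1$. Theorem~\ref{main} applies to
every annulus with convex circles as soon as $r\ge e^{-3/2}$.

e) On a complete convex surface of revolution with $f'>0$ and $f$ bounded,
case (ii) of Theorem~\ref{main} covers every annulus outside a fixed
compact set, for all $r$. For the cigar, Theorem~\ref{cigar} removes the
exceptional compact set.

\end{document}
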